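\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\sd}{\mathsf{d}}

\begin{document}

\title[Hillas Stability and Homotopy Stability]{Hillas Stability and Homotopy Stability\\ in Finite Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every finite game, the stable sets of \citet{H1990} are exactly the minimal sets that are stable under the homotopy version of the definition of \citet{M1989,M1991}. Hillas's requirement is also equivalent to robustness in every embedding, the requirement behind the metastable sets of \citet{GW2008}. It follows that it has the small-worlds property and can be decided by an algorithm. We also show that the variant of the requirement that omits duplicate strategies is strictly weaker, already with two players, and that no fixed number of duplicates closes the gap.
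\end{abstract}

\maketitle

\section{Introduction}

Stable sets in the sense of \citet{H1990} are minimal closed sets of Nash equilibria that survive every small perturbation of the best-reply correspondence, both in the given game and in each game obtained from it by adding duplicate strategies. The concept was designed to meet the requirements that \citet{KM1986} placed on a solution. \citet{M1989,M1991} answered the same challenge differently. He perturbed strategies by trembles, and asked that the projection from a connected piece of the graph of perturbed equilibria to the space of trembles be an \textit{essential} map. Essentiality can be understood in homotopy or, more restrictively, in homology. The sets obtained under the first reading are called \textit{homotopy-stable}.

Each approach has a drawback. Hillas's definition has a plain behavioral meaning, but it ranges over an infinite-dimensional family of correspondences in each of infinitely many games. Homotopy stability refers to a single game. However, an essential map can become inessential when it is \textit{suspended}, that is, multiplied by the identity of an interval, and adding a duplicate strategy or an irrelevant player suspends the projection. The resulting concern about invariance is a standard reason for passing from homotopy to homology \citep[see][Section 2]{GW2025}.

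How the two approaches are related is known only in part. \citet{HJPV2001} showed that Mertens's definitions imply a variant of Hillas's requirement in which best replies are perturbed in the given game alone. \citet{GW2008} based their concept of metastability on robustness to best-reply perturbations in every game that embeds the given one, where players as well as duplicates may be added. They characterized this robustness by essentiality of \textit{all} suspensions of the projection. For generic extensive-form games, the homotopy and homology definitions and metastability select the same outcomes \citep{GW2007,GW2008}. For arbitrary games, to our knowledge, it has remained open whether Hillas's requirement, in either version, implies Mertens's homotopy requirement or robustness in embeddings.

We answer these questions for all finite games. Theorem~\ref{thm:main} shows that a closed set satisfies Hillas's original requirement if and only if it contains a homotopy-stable set, and if and only if it is robust in every embedding. Moreover, the requirement only needs to be checked in one explicit game with duplicates. Theorem~\ref{thm:gap} shows that the answer is negative for the variant without duplicates: a set can be robust in a two-player game and lose its robustness when a single duplicate is added. With three players this happens to an isolated equilibrium, and the number of duplicates needed can be arbitrarily large. Neither theorem asserts an equivalence with the homology definition.

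Our arguments draw on several earlier ideas. The reduction of best-reply perturbations to trembles that depend on play is due to \citet{HJPV2001}. Using duplicates to store information, so that a topological extension can be turned into a perturbation of a game, is a technique of \citet{GW2005}, who applied it to payoff perturbations. Restrictions on dimension under which different notions of essentiality agree were used by \citet{M1991} and \citet{GW2007,GW2008}. We give an argument of that kind that covers every game. The passage from essentiality of all suspensions to robustness in embeddings is due to \citet{GW2008}, and we reprove it in the uniform version that we need. Finally, \citet{VJ2001} showed that Hillas's stable sets, which are required to be minimal, violate Mertens's invariance condition, although the underlying requirement admits an ordinal selection. Our statements about invariance concern that underlying requirement.

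Section~\ref{sec:prelim} collects definitions and states the two theorems. Section~\ref{sec:reactive} introduces \textit{reactive trembles}, the form in which we handle perturbations. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} in three steps, and Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}. Section~\ref{sec:app} derives the small-worlds property and decidability. The remaining proofs are in the appendices.

\subsection{An example}

Consider an isolated equilibrium at which the only inferior replies are strictly dominated strategies $\sd_0,\dots,\sd_{b+1}$ of player~1. A tremble forces probabilities $\theta_0,\dots,\theta_{b+1}$ on them. Suppose that the other strategies stay optimal exactly when a vector $\xi$, which describes the displacement of player~2's strategy, solves
\begin{equation}\label{eq:model}
F(\xi)=(\theta_1-\theta_0,\dots,\theta_{b+1}-\theta_0),
\end{equation}
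where $F:\R^{a+1}\to\R^{b+1}$ vanishes only at the origin. Section~\ref{sec:gap} builds games of this kind. If $F(\xi)=\xi^2$, any tremble with $\theta_0>\theta_1$ destroys the equilibrium. If $F(\xi)=\xi^3$, no small tremble does.

In general $F$ defines a class $\alpha$ in the homotopy group $\pi_a(\Sph^b)$. The solutions of \eqref{eq:model} are parametrized by $(\xi,\theta_0)$, and in suitable linear coordinates $\theta$ equals $(F(\xi),\theta_0)$. The equilibrium survives all small trembles that depend on play precisely when the zero of this map cannot be removed by a small change, that is, when the suspension of $\alpha$ is nonzero. Duplicating $\sd_0$ gives the tremble one more coordinate, and survival then depends on the second suspension. Let $\alpha$ generate $\pi_9(\Sph^3)\cong\mathbb{Z}/3$. Its first suspension is nonzero because $\Sph^3$ is a group. Its second suspension lies in $\pi_{11}(\Sph^5)\cong\mathbb{Z}/2$ and so is zero. One duplicate destroys the equilibrium.

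One might expect Mertens's projection to be just as fragile. But that projection also records the trembles on best replies. They have no effect on play, and each of them amounts to a further suspension. There are at least as many of them as there are coordinates in $\xi$, and by Freudenthal's theorem a class that survives so many suspensions survives them all. The proof of Theorem~\ref{thm:main} shows that this is a general feature of games, and that enough duplicates let a perturbation of best replies reproduce all these coordinates.

\section{Preliminaries}\label{sec:prelim}

\subsection{Games, duplicates and embeddings}

A finite game $G$ has a set of players $N$, pure strategy sets $S_n$, mixed strategy sets $\Sigma_n$ and multilinear payoff functions $G_n$. We write $S$ for the \textit{disjoint union} of the sets $S_n$, so that $\Sigma\equiv\prod_n\Sigma_n$ is a subset of $\R^S$. We use $\|\cdot\|$ for the maximum norm, $\|\cdot\|_2$ for the Euclidean norm, $|v|$ for the sum of the coordinates of a nonnegative vector $v$, and $\one$ for a vector of ones. The interior and boundary of a convex set are taken in its affine hull. Neighborhoods of sets of profiles are relative to $\Sigma$.

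The best-reply correspondence is $\BR=\prod_n\BR_n$. The \textit{loss} of $s\in S_n$ at $\sigma$ is
\[
\ell_s(\sigma)\equiv\max_{t\in S_n}G_n(t,\sigma_{-n})-G_n(s,\sigma_{-n}),
\]
and $s$ is \textit{inferior} at $\sigma$ if $\ell_s(\sigma)>0$. We use the broad notion of embedding of \citet{GW2012}.

\begin{definition}
A finite game $\tilde G$ with set of players $N\sqcup O$ \textit{embeds} $G$ through maps $f_n:\tilde\Sigma_n\times\tilde\Sigma_O\to\Sigma_n$, $n\in N$, if each $f_n$ is affine in the strategy of each player, $f_n(\cdot,\tilde\sigma_O)$ is onto for every $\tilde\sigma_O$, and $\tilde G_n=G_n\circ f$ for $n\in N$, where $f\equiv(f_n)_{n\in N}:\tilde\Sigma\to\Sigma$.
\end{definition}

Two cases are of special interest. The game $\tilde G$ is obtained by \textit{adding duplicates} if $O=\emptyset$, $\tilde S_n\supseteq S_n$ and $f_n$ is the identity on $S_n$. A new pure strategy $s$ then duplicates the mixed strategy $f_n(s)$, and we extend $f$ to a linear map $\R^{\tilde S}\to\R^S$. The game $G$ is a \textit{small world} in $\tilde G$ \citep{M1992} if $\tilde S_n=S_n$ for $n\in N$ and $f$ is the projection.

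\subsection{Perturbations of best replies}

A \textit{$\delta$-perturbation} of $\BR$ is an upper hemicontinuous correspondence $\varphi:\Sigma\rightrightarrows\Sigma$, with nonempty compact convex values, such that the Hausdorff distance between $\varphi(\sigma)$ and $\BR(\sigma)$ is at most $\delta$ for every $\sigma$.

\begin{definition}\label{def:hillas}
A nonempty closed set $X\subseteq\Sigma$ is a \textit{BR-set} if for each neighborhood $U$ of $X$ there is $\delta>0$ such that every $\delta$-perturbation of $\BR$ has a fixed point in $U$. It has \textit{Hillas's property} if $f^{-1}(X)$ is a BR-set of every game obtained from $G$ by adding duplicates. It is \textit{Hillas-stable} if it is minimal with this property.\footnote{Hillas ranges over all games with the same reduced normal form. When $G$ is reduced, these are the games in Definition~\ref{def:hillas}. He also requires $X$ to consist of equilibria, which for minimal sets is automatic by Corollary~\ref{cor:conn}.}
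\end{definition}

By compactness, the intersection of a chain of BR-sets is a BR-set. Hence every set with Hillas's property contains a Hillas-stable set.

\subsection{Essential maps}

Let $T$ be a compact metric space, $Q$ a polytope of positive dimension and $p:T\to Q$ a continuous map. Put $\partial T\equiv p^{-1}(\partial Q)$. The map $p$ is \textit{essential} if no continuous map $T\to\partial Q$ agrees with $p$ on $\partial T$. It is \textit{stably essential} if $p\times\id:T\times C\to Q\times C$ is essential for every polytope $C$. The following properties are standard, and Appendix~\ref{app:essential} recalls their proofs.

\begin{enumerate}[label={\bfseries E.\arabic*}]
\item\label{E1} \textit{Coincidences}. The map $p$ is essential if and only if every continuous $g:T\to Q$ agrees with $p$ at some point. If $p$ is not essential, a map $g$ that agrees with $p$ nowhere can be chosen with values in $\Int Q$.
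\item\label{E2} \textit{Monotonicity}. An essential map is onto. It remains essential if it is extended continuously to a larger compact space, or restricted to $p^{-1}(Q')\to Q'$ for a polytope $Q'\subseteq Q$ of positive dimension.
\item\label{E3} \textit{Sections}. A map with a continuous right inverse is stably essential.
\item\label{E4} \textit{Auxiliary fixed points}. Let $p$ be stably essential, $C$ a polytope, $g:T\times C\to Q$ continuous, and $h:T\times C\rightrightarrows C$ a correspondence with closed graph and nonempty convex values. Then some $(t,z)$ satisfies $p(t)=g(t,z)$ and $z\in h(t,z)$.
\end{enumerate}

We also need the following form of Freudenthal's suspension theorem.

\begin{proposition}\label{prop:freud}
Let $T$ and $p$ be semi-algebraic, and let $d=\dim Q$. If $p$ is essential and $\dim(T\setminus\partial T)\leq 2d-3$, then $p$ is stably essential.
\end{proposition}

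\begin{proof}
See Appendix~\ref{app:essential}.
\end{proof}

\subsection{Homotopy-stable sets}

A \textit{tremble} is a vector $\eta\in\R^S_+$ whose \textit{size} $\max_n|\eta_n|$ is less than one. A profile $\sigma$ is an equilibrium of the perturbed game $G(\eta)$ if
\[
\sigma_n\in\eta_n+(1-|\eta_n|)\BR_n(\sigma)\quad\text{for every }n.
\]
Equivalently, $\sigma\geq\eta$, with equality at every strategy that is inferior at $\sigma$. Let $E$ be the semi-algebraic set of such pairs $(\eta,\sigma)$, and let $p(\eta,\sigma)\equiv\eta$.

Authors differ on which trembles they allow. To cover the usual conventions at once, fix any polytope $P\subset\R^S_+$ that contains $0$ and $\Sigma$. Examples are the cube $[0,1]^S$ and the convex hull of $\{0\}\cup\Sigma$. Let $d\equiv\dim P$, and note that
\begin{equation}\label{eq:d}
\dim\Sigma\leq d-1.
\end{equation}
Put $P_\delta\equiv\delta P$, where $\delta>0$ is always small enough for $P_\delta$ to consist of trembles. For $T\subseteq E$, let $T_\delta$ and $\partial T_\delta$ be the parts of $T$ over $P_\delta$ and $\partial P_\delta$, and let $T_0\equiv\{\sigma\mid(0,\sigma)\in T\}$. For a closed set $U\subseteq\Sigma$, let
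\[
E_\delta(U)\equiv E\cap(P_\delta\times U).
\]
We call $T_\delta$ or $E_\delta(U)$ (stably) essential when its projection to $P_\delta$ is.

\begin{definition}\label{def:homotopy}
A compact semi-algebraic set $T\subseteq E$ is an \textit{essential germ} if, for all sufficiently small $\delta>0$, the set $T_\delta$ is essential and $T_\delta\setminus\partial T_\delta$ is connected and dense in $T_\delta$. A \textit{homotopy-stable set} is a Hausdorff limit of sets $T_0$ associated with essential germs.
\end{definition}

This is the definition of \citet{M1989} with essentiality understood in homotopy.

\subsection{Main Results}

Let $G^+$ be the game obtained from $G$ by giving each player $\#S$ duplicates of her uniform mixed strategy.

\begin{theorem}\label{thm:main}
For any finite game $G$ and any nonempty closed set $X\subseteq\Sigma$, the following are equivalent.
\begin{enumerate}[label={\textup{(\alph*)}}]
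\item\label{a} $X$ has Hillas's property.
\item\label{b} The preimage of $X$ in $G^+$ is a BR-set of $G^+$.
\item\label{c} $X$ contains a homotopy-stable set.
\item\label{d} For each neighborhood $U$ of $X$ there is $\delta>0$ such that, in every game that embeds $G$, every $\delta$-perturbation of the best-reply correspondence has a fixed point in $f^{-1}(U)$.
\end{enumerate}
In particular, the Hillas-stable sets are the minimal homotopy-stable sets.
\end{theorem}

In \ref{d}, one $\delta$ serves all embeddings. The condition in which $\delta$ may depend on the embedding, and its versions for smaller classes of embeddings that include the addition of duplicates, lie between \ref{d} and \ref{a}. They are therefore equivalent to both. The theorem also shows that \ref{c} does not depend on $P$.

\begin{theorem}\label{thm:gap}
A BR-set need not contain a homotopy-stable set. More precisely:
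\begin{enumerate}[label={\textup{(\arabic*)}}]
\item For each $j\geq0$ there is a three-player game with an isolated equilibrium $\sigma^*$ such that $f^{-1}(\sigma^*)$ is a BR-set whenever at most $j$ duplicates are added, but is not a BR-set when $j+1$ duplicates of a strictly dominated pure strategy are added.
\item There is a two-player game with a BR-set $X$ of equilibria such that $f^{-1}(X)$ is not a BR-set after one suitable duplicate is added.
\end{enumerate}
\end{theorem}

\section{Reactive Trembles}\label{sec:reactive}

A \textit{reactive tremble} is a continuous map $g$ from $\Sigma$ to the set of trembles. Its size is the largest size of its values. We say that $\sigma$ is an \textit{equilibrium under $g$} if it is an equilibrium of $G(g(\sigma))$. The next lemma is a quantitative form of the characterization of BR-sets in \citet{HJPV2001}. We prove it because we need constants that do not depend on the game.

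\begin{lemma}\label{lm:reactive}
Let $U\subseteq\Sigma$ be closed and $0<\delta<1$.
\begin{enumerate}[label={\textup{(\arabic*)}}]
\item The equilibria under a reactive tremble of size at most $\delta$ are the fixed points of a $\delta$-perturbation of $\BR$.
\item If some $\delta$-perturbation of $\BR$ has no fixed point in $U$, then there is a continuous $\tau:\Sigma\to\Sigma$ such that $U$ contains no equilibrium under $\delta\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\varphi_n(\sigma)=g_n(\sigma)+(1-|g_n(\sigma)|)\BR_n(\sigma)$.

For (2), let $\varphi$ be the perturbation. For each $\sigma\in U$, the vectors $v\in\R^S$ with $v\cdot(y-\sigma)>0$ for all $y\in\varphi(\sigma)$ form a nonempty convex set. By upper hemicontinuity, a vector that works at $\sigma$ works near $\sigma$. A partition of unity thus gives a continuous selection $v:U\to\R^S$. Define
\[
M(\sigma)\equiv(1-\delta)\min_{\beta\in\BR(\sigma)}v(\sigma)\cdot\beta+\delta\max_{y\in\Sigma}v(\sigma)\cdot y-v(\sigma)\cdot\sigma .
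\]
The minimum is attained at a pure profile $\beta$. Some $y\in\varphi(\sigma)$ has $\|y-\beta\|\leq\delta$, and because $\beta$ is pure, $y=(1-\delta)\beta+\delta y'$ with $y'\in\Sigma$. Hence $M(\sigma)\geq v(\sigma)\cdot(y-\sigma)>0$. Since $M$ is lower semicontinuous, $M\geq\mu$ on $U$ for some $\mu>0$.

Choose a continuous $\tau:U\to\Sigma$ with $v(\sigma)\cdot\tau(\sigma)\geq\max_{y\in\Sigma} v(\sigma)\cdot y-\mu$, for instance a logit response to $v(\sigma)$, and extend it continuously to $\Sigma$. For $\sigma\in U$ and $\beta\in\BR(\sigma)$,
\[
v(\sigma)\cdot\big[(1-\delta)\beta+\delta\tau(\sigma)-\sigma\big]\geq\mu-\delta\mu>0 .
\]
So $\sigma$ is not an equilibrium under $\delta\tau$.
\end{proof}

Here and below we use the fact that a continuous map from a closed subset of a metric space to a compact convex subset of a Euclidean space extends to the whole space with values in the same set.

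\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Clearly \ref{a} implies \ref{b}. By compactness, each neighborhood of $f^{-1}(X)$ contains $f^{-1}(U)$ for some neighborhood $U$ of $X$, so \ref{d} implies \ref{a}. Step~1 shows that \ref{b} implies \ref{c}. Steps~2 and~3 show that \ref{c} implies \ref{d}. The last sentence of the theorem follows from the equivalence of \ref{a} and \ref{c}.

Finite unions of closed boxes give $X$ a basis of compact semi-algebraic neighborhoods, and throughout this section $U$ is such a neighborhood. One case can be settled at once.

\begin{remark}\label{rm:mixed}
If $U$ contains a completely mixed equilibrium $\sigma^\circ$ of $G$, then for small $\delta$ the map $\eta\mapsto(\eta,\sigma^\circ)$ is a right inverse of $p:E_\delta(U)\to P_\delta$. By \ref{E3}, $E_\delta(U)$ is stably essential.
\end{remark}

\subsection{Step 1: Robustness in $G^+$ yields a homotopy-stable set}

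If $E_\delta(U)$ is not essential, \ref{E1} provides a map $g$ with $g(\eta,\sigma)\neq\eta$ on $E_\delta(U)$. This is not a reactive tremble, because it depends on $\eta$, and $\sigma$ does not reveal the trembles on best replies. We therefore write a small copy of $\eta$ into the trembles on the duplicates of $G^+$. A player who has an inferior reply uses those duplicates only as much as she must, so the copy can be read from her strategy.

\begin{lemma}\label{lm:record}
If \ref{b} holds, then for each $U$ there is $\delta>0$ such that $E_\delta(U)$ is essential.
\end{lemma}

\begin{proof}
By Remark~\ref{rm:mixed}, we may assume that $U$ contains no completely mixed equilibrium. By \ref{b} and Lemma~\ref{lm:reactive}(1), there is $\delta'>0$ such that every reactive tremble of $G^+$ of size at most $\delta'$ has an equilibrium in $f^{-1}(U)$. Choose $\delta$ so that all trembles in $P_\delta$ have size at most $\delta'$, and suppose that $E_\delta(U)$ is not essential.

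By \ref{E1} and extension, there is a continuous map $g$ from $\R^S\times\Sigma$ to a compact convex subset of $\Int P_\delta$ such that
\begin{equation}\label{eq:nocoin}
g(\eta,\sigma)\neq\eta\quad\text{for all }(\eta,\sigma)\in E_\delta(U).
\end{equation}
Since $P\subset\R^S_+$ contains a strictly positive vector, all points of $\Int P_\delta$ are strictly positive. Thus $g\geq\gamma\one$ for some $\gamma>0$. Fix $\kappa>0$ with $\kappa|\eta|\leq\gamma$ for all $\eta\in P_\delta$.

Label player $n$'s duplicates $u_{n,s}$, $s\in S$. For $\eta\in P_\delta$ with $\eta\geq\gamma\one$, define a tremble $L(\eta)$ of $G^+$ by
\[
L(\eta)_{u_{n,s}}\equiv\kappa\eta_s\quad(s\in S),\qquad L(\eta)_t\equiv\eta_t-\frac{\kappa|\eta|}{\#S_n}\quad(t\in S_n).
\]
It is nonnegative, it gives player $n$ total weight $|\eta_n|$, and $f(L(\eta))=\eta$.

For a profile $\tilde\sigma$ of $G^+$, let $y_n(\tilde\sigma)\in\R^S$ list the probabilities of player $n$'s duplicates. All these duplicates have the same loss $\lambda_n(\tilde\sigma)$, namely the average of $\ell_t(f(\tilde\sigma))$ over $t\in S_n$. On the closed set
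\[
Y\equiv\{\tilde\sigma\mid f(\tilde\sigma)\in U,\ f(\tilde\sigma)\geq\gamma\one\}
\]
we have $\sum_n\lambda_n>0$, since otherwise $f(\tilde\sigma)$ would be a completely mixed equilibrium in $U$. Define on $Y$
\[
r(\tilde\sigma)\equiv\frac{\sum_n\lambda_n(\tilde\sigma)\,y_n(\tilde\sigma)}{\kappa\sum_n\lambda_n(\tilde\sigma)},
\]
and extend $r$ to a continuous $\R^S$-valued map on all profiles of $G^+$.

The reactive tremble $\tilde\sigma\mapsto L\big(g(r(\tilde\sigma),f(\tilde\sigma))\big)$ has size at most $\delta'$, so it has an equilibrium $\tilde\sigma$ with $\sigma\equiv f(\tilde\sigma)\in U$. Put $\eta\equiv g(r(\tilde\sigma),\sigma)$. Then $\tilde\sigma_n=L(\eta)_n+(1-|\eta_n|)\tilde\beta_n$ with $\tilde\beta_n$ a best reply in $G^+$. Applying $f$ gives $(\eta,\sigma)\in E_\delta(U)$. In particular $\sigma\geq\gamma\one$, so $\tilde\sigma\in Y$. Whenever $\lambda_n(\tilde\sigma)>0$, player $n$'s duplicates are inferior, and therefore $y_n(\tilde\sigma)=\kappa\eta$. It follows that $r(\tilde\sigma)=\eta$. Hence $g(\eta,\sigma)=\eta$, contrary to \eqref{eq:nocoin}.
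\end{proof}

It remains to extract a connected piece, as is usual in Mertens's theory.

\begin{lemma}\label{lm:germ}
If for each $U$ some $E_\delta(U)$ is essential, then \ref{c} holds.
\end{lemma}

\begin{proof}
Fix $U$, and let $W\equiv E_{\delta_0}(U)$ be essential. On the cone $C$ generated by $P$, the function $\psi(\eta)\equiv\min\{\delta\geq0\mid\eta\in\delta P\}$ is continuous and piecewise linear, and $\Int P_\delta=\{\eta\in\Int C\mid\psi(\eta)<\delta\}$. View $\psi$ as a function on $W$, and let $W^\circ$ be the part of $W$ over $\Int C$. Note that $\psi>0$ on $W^\circ$.

By Hardt's triviality theorem \citep[Theorem 9.3.2]{BCR1998}, for some $\delta_1\in(0,\delta_0]$ there is a semi-algebraic homeomorphism from $W\cap\{0<\psi<\delta_1\}$ to a product $A\times(0,\delta_1)$. It carries $\psi$ to the second coordinate, and the part in $W^\circ$ to a product $A^\circ\times(0,\delta_1)$. Let $A^1,\dots,A^m$ be the components of $A^\circ$. Let $W^i\subset W$ correspond to $A^i\times(0,\delta_1)$, and let $T^i$ be its closure. For $\delta<\delta_1$ we have
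\[
T^i_\delta\setminus\partial T^i_\delta=W^i\cap\{\psi<\delta\}.
\]
By the product structure, this set is connected and dense in $T^i_\delta$.

Fix $\delta<\delta_1$. The closed sets $\partial W_\delta,T^1_\delta,\dots,T^m_\delta$ cover $W_\delta$ and overlap only within $\partial W_\delta$. If no $T^i_\delta$ were essential, the corresponding maps $T^i_\delta\to\partial P_\delta$ and the restriction of $p$ to $\partial W_\delta$ would glue to a continuous map. Then $W_\delta$ would not be essential, contrary to \ref{E2}. So some $T^i_\delta$ is essential, and by \ref{E2} the same holds for all smaller $\delta$. Thus $T^i$ is an essential germ with $T^i_0\subseteq U$.

Now let $U$ shrink to $X$. A subsequence of the resulting nonempty compact sets converges in the Hausdorff metric, and its limit is a homotopy-stable subset of $X$.
\end{proof}

\subsection{Step 2: The projection is stably essential}

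The point of this step is that the graph of perturbed equilibria is too small for suspension to matter. Its dimension is at most $d+\dim\Sigma\leq2d-1$, and the equilibrium conditions save the two further dimensions that Proposition~\ref{prop:freud} requires. When they fail to do so, the projection has a section.

\begin{lemma}\label{lm:stable}
If \ref{c} holds, then for each $U$ there is $\delta>0$ such that $E_\delta(U)$ is stably essential.
\end{lemma}

\begin{proof}
There is an essential germ $T$ such that $U$ is a neighborhood of $T_0$. By compactness $T_\delta\subseteq E_\delta(U)$ for small $\delta$, so $E_\delta(U)$ is essential by \ref{E2}. By Remark~\ref{rm:mixed} we may assume that $U$ contains no completely mixed equilibrium. Call player $n$ \textit{active} if $G_n(s,\cdot)\neq G_n(t,\cdot)$ for some $s,t\in S_n$.

Suppose first that no player other than player~1 is active. Since essential maps are onto, there are points $(\eta^k,\sigma^k)\in T$ with $\eta^k$ strictly positive that converge to a point $(0,\sigma)$ of $T$. The strategy $\beta^k\equiv(\sigma^k_1-\eta^k_1)/(1-|\eta^k_1|)$ is a best reply to $\sigma^k_{-1}$ and converges to $\sigma_1$. Fix $k$ so large that $U$ is a neighborhood of $(\beta^k,\sigma^k_{-1})$. As $\sigma^k_{-1}$ is completely mixed, for small $\delta$ the map
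\[
\eta\mapsto\Big(\eta,\big(\eta_1+(1-|\eta_1|)\beta^k,\ \sigma^k_{-1}\big)\Big)
\]
sends $P_\delta$ into $E_\delta(U)$. Then \ref{E3} applies.

Suppose now that at least two players are active. If $(\eta,\sigma)\in E_\delta(U)$ and $\eta\in\Int P_\delta$, then $\sigma$ is completely mixed. For $K\subseteq S$, let $Z_K$ be the semi-algebraic set of completely mixed profiles in $U$ at which the set of inferior strategies is exactly $K$.

If $Z_K\neq\emptyset$, then $K$ omits a strategy of every player. So the projection of $\Sigma$ to $\R^K$ has full dimension, and the coordinates $\eta_s$, $s\in K$, are linearly independent on the linear span of $P$. For $\sigma\in Z_K$, the equations $\eta_s=\sigma_s$, $s\in K$, therefore confine $\eta$ to a set of dimension $d-\#K$. The part of $E_\delta(U)$ with $\sigma\in Z_K$ thus has dimension at most
\begin{equation}\label{eq:count}
\dim Z_K+d-\#K .
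\end{equation}
The set $Z_\emptyset$ is empty by assumption. If $\#K=1$, some active player has no strategy in $K$ and is indifferent among all her strategies on $Z_K$. Then $Z_K$ lies in the zero set of a polynomial that does not vanish identically on $\Sigma$, so $\dim Z_K\leq\dim\Sigma-1$. In this case, and also when $\#K\geq2$, the number \eqref{eq:count} is at most $\dim\Sigma+d-2$. By \eqref{eq:d} this is at most $2d-3$, and Proposition~\ref{prop:freud} applies.
\end{proof}

\begin{remark}
The proof uses neither the connectedness nor the semi-algebraicity of $T$. Hence Theorem~\ref{thm:main} remains true if either requirement is dropped from Definition~\ref{def:homotopy}.
\end{remark}

\subsection{Step 3: Robustness in every embedding}

Assume \ref{c}, fix $U$, and take $\delta$ from Lemma~\ref{lm:stable}. Let $\tilde G$ embed $G$ through $f$. By Lemma~\ref{lm:reactive}(2), it suffices to show that for every continuous $\tau:\tilde\Sigma\to\tilde\Sigma$ there is an equilibrium of $\tilde G$ under $\delta\tau$ in $f^{-1}(U)$.

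For $(\eta,\sigma)\in E_\delta(U)$, let $\beta_n(\eta,\sigma)\equiv(\sigma_n-\eta_n)/(1-|\eta_n|)$, which belongs to $\BR_n(\sigma)$. On $E_\delta(U)\times\tilde\Sigma$ define, for $n\in N$ and $o\in O$,
\begin{align*}
g_n(\eta,\sigma,\tilde\sigma)&\equiv\delta f_n(\tau_n(\tilde\sigma),\tilde\sigma_O),\\
h_n(\eta,\sigma,\tilde\sigma)&\equiv\delta\tau_n(\tilde\sigma)+(1-\delta)\big\{\tilde\beta_n\in\tilde\Sigma_n\mid f_n(\tilde\beta_n,\tilde\sigma_O)=\beta_n(\eta,\sigma)\big\},\\
h_o(\eta,\sigma,\tilde\sigma)&\equiv\delta\tau_o(\tilde\sigma)+(1-\delta)\widetilde{\BR}_o(\tilde\sigma).
\end{align*}
The map $g$ takes values in $\delta\Sigma\subseteq P_\delta$. The correspondence $h$ has closed graph and nonempty convex values. By \ref{E4}, some $(\eta,\sigma,\tilde\sigma)$ satisfies $\eta=g(\eta,\sigma,\tilde\sigma)$ and $\tilde\sigma\in h(\eta,\sigma,\tilde\sigma)$.

At this point $|\eta_n|=\delta$, and so
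\[
f_n(\tilde\sigma_n,\tilde\sigma_O)=\eta_n+(1-\delta)\beta_n(\eta,\sigma)=\sigma_n .
\]
Thus $f(\tilde\sigma)=\sigma\in U$. Against $\tilde\sigma$, a strategy $z$ of player $n\in N$ earns $G_n(f_n(z,\tilde\sigma_O),\sigma_{-n})$. Hence every $\tilde\beta_n$ in the definition of $h_n$ is a best reply, and $\tilde\sigma$ is an equilibrium under $\delta\tau$. Since $\delta$ was chosen before $\tilde G$, this proves \ref{d}. \qed

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

By Theorem~\ref{thm:main}, the first sentence of Theorem~\ref{thm:gap} follows from either of its two parts. We begin with the topological ingredients and then construct the games.

\subsection{Maps with an isolated zero}

Let $b\geq2$. A continuous map $\Phi:\R^{a+1}\to\R^{b+1}$ with $\Phi^{-1}(0)=\{0\}$ has a \textit{class} in $\pi_a(\Sph^b)$, represented by $\Phi/\|\Phi\|_2$ on any sphere around the origin. We write $\alpha^{(k)}$ for the $k$-fold suspension of $\alpha$. If $\Phi$ has class $\alpha$, then $\Phi\times\id_{\R^k}$ has class $\alpha^{(k)}$. Whether a class is zero does not depend on the choice of linear coordinates.

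\begin{lemma}\label{lm:remove}
If $\Phi$ has class zero, then for each $\e>0$ there is a continuous map $\Phi'$ without zeros such that $\|\Phi'-\Phi\|\leq\e$ everywhere and $\Phi'=\Phi$ outside the Euclidean ball of radius $\e$.
\end{lemma}

\begin{proof}
Take a ball around the origin, of radius at most $\e$, on which $\|\Phi\|\leq\e/2$. On its boundary $\Phi$ is null-homotopic as a map to $\{v\mid0<\|v\|\leq\e/2\}$. Use a null-homotopy to redefine $\Phi$ inside the ball.
\end{proof}

In the other direction, a continuous map whose restriction to a sphere is not null-homotopic in $\R^{b+1}\setminus\{0\}$ has a zero inside that sphere.

\begin{lemma}\label{lm:alpha}
For each $j\geq0$ there are $a>b\geq2$ and $\alpha\in\pi_a(\Sph^b)$ with $\alpha^{(j+1)}\neq0$ and $\alpha^{(j+2)}=0$.
\end{lemma}

\begin{proof}
Let $m=2^{j+4}-1$, and let $w\in\pi_{2m-1}(\Sph^m)$ be the Whitehead square of the identity of $\Sph^m$. Like every Whitehead product, $w$ has suspension zero. It is nonzero because $m\notin\{1,3,7\}$ \citep{A1960}. If $\Sph^m$ carries $k$ everywhere linearly independent tangent vector fields, then $w$ is a $k$-fold suspension \citep{J1957}. The Hurwitz--Radon construction gives at least $j+1$ such fields. So $w=\alpha^{(j+1)}$ for some $\alpha\in\pi_{2m-j-2}(\Sph^{m-j-1})$.
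\end{proof}

\subsection{The three-player games}

Fix $a>b\geq2$ and $\alpha\in\pi_a(\Sph^b)$. We realize equation~\eqref{eq:model} by indifference conditions. Encoding polynomial equations in this way goes back to \citet{D2003}. See also \citet{P2026}, who realizes every integer as the index of an isolated completely mixed equilibrium.

By the Weierstrass theorem, some polynomial map has no zero on the unit sphere of $\R^{a+1}$ and represents $\alpha$ there. Homogenizing it with one more variable gives a homogeneous polynomial map $H$ of positive degree such that
\[
F(\xi)\equiv H(\xi,\|\xi\|_2)
\]
is proper, vanishes only at the origin, and has class $\alpha$. In the $a+2$ variables $w=(\xi,t)$, consider the polynomials
\[
R_0(w)\equiv t^4-\|\xi\|_2^2,\qquad R_i(w)\equiv H_i(\xi,t^2)\quad(1\leq i\leq b+1).
\]
They have no constant terms. Let $\mathcal M$ be the set of all monomials in $w$ whose degree lies between one and the largest degree of the $R_i$. Factor each $\nu\in\mathcal M$ of degree at least two as $\nu=\nu'\nu''$, with $\nu''$ of degree one. Fix distinct $\mu_1,\dots,\mu_{b+1}\in\mathcal M$ of degree two. Let $\hat R_i$ be the linear function on $\R^{\mathcal M}$ obtained from $R_i$ by replacing each monomial with the corresponding coordinate.

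Each of the three players has the \textit{ordinary} strategies $\{0\}\cup\mathcal M$. Player~1 also has the strategies $\sd_0,\dots,\sd_{b+1}$. With $\rho\equiv1/(\#\mathcal M+1)$, use the coordinates
\[
z_\nu=\sigma_1(\nu)-\rho,\qquad x_\nu=\sigma_2(\nu)-\rho,\qquad y_\nu=\sigma_3(\nu)-\rho,\qquad\theta_i=\sigma_1(\sd_i).
\]
Define $c(\theta)\in\R^{\mathcal M}$ by $c_{\mu_i}(\theta)=\theta_i-\theta_0$, with all other coordinates zero. The payoffs of the pure strategies are as follows.
\begin{itemize}
\item Strategy $0$ of each player pays $0$, and each $\sd_i$ pays $-1$.
\item Strategy $\nu$ of player~2 pays $y_\nu-z_\nu$.
\item Strategy $\nu$ of player~3 pays $z_\nu-x_\nu-c_\nu(\theta)$.
\item Strategy $\nu$ of player~1 pays $x_\nu-x_{\nu'}y_{\nu''}$ if $\nu$ has degree at least two.
\item Of player~1's $a+2$ strategies of degree one, one pays $\hat R_0(x)$, another $b+1$ pay $\hat R_i(x)-y_{\mu_i}+x_{\mu_i}$ for $1\leq i\leq b+1$, and the rest pay $0$.
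\end{itemize}
Each expression depends only on the opponents' mixed strategies and is affine in each of them. So these payoffs define a finite game $G_\alpha$.

All ordinary strategies of players~2 and~3 pay zero if and only if $y=z=x+c(\theta)$. In that case $y_\nu=x_\nu$ for monomials of degree one. Write $w=(\xi,t)$ for the degree-one coordinates of $x$. Induction on the degree shows that all ordinary strategies of all players are best replies if and only if
\begin{equation}\label{eq:ties}
\begin{gathered}
y=z=x+c(\theta),\qquad x_\nu=\nu(w)\ \text{ for all }\nu\in\mathcal M,\\
t^2=\|\xi\|_2,\qquad F(\xi)=(\theta_i-\theta_0)_{i=1}^{b+1}.
\end{gathered}
\end{equation}
The profile $\sigma^*$ with $x=y=z=0$ and $\theta=0$ is therefore an equilibrium. Any nearby equilibrium has $\theta=0$ and satisfies \eqref{eq:ties}, so it equals $\sigma^*$.

\begin{proposition}\label{prop:realize}
Let $\tilde G$ be obtained from $G_\alpha$ by adding duplicates, exactly $k$ of which duplicate mixtures that use some $\sd_i$. Then $f^{-1}(\sigma^*)$ is a BR-set of $\tilde G$ if and only if $\alpha^{(k+1)}\neq0$.
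\end{proposition}

\begin{proof}
Let $J$ consist of the $\sd_i$ and these $k$ duplicates. All strategies in $J$ are strictly dominated. Their probabilities $\omega\in\R^J$ determine $\theta$ linearly, and we write $\Lambda\omega\equiv(\theta_i-\theta_0)_{i=1}^{b+1}$. The linear map $\Lambda$ is onto, so its kernel has dimension $k+1$. The kernel contains a strictly positive vector $\omega^\circ$: give weight one to each duplicate in $J$, and choose large weights on the $\sd_i$ that equalize the $\theta_i$. Let $B$ be a linear right inverse of $\Lambda$, and define
\[
\Phi:\R^{a+1}\times\ker\Lambda\to\R^J,\qquad\Phi(\xi,\zeta)\equiv BF(\xi)+\zeta .
\]
Up to linear isomorphisms, $\Phi$ is $F\times\id_{\R^{k+1}}$. It is proper, and $\Lambda\Phi(\xi,\zeta)=F(\xi)$.

\textit{Suppose $\alpha^{(k+1)}\neq0$.} Let $U$ be a closed neighborhood of $\sigma^*$. Choose $\tilde\sigma^*\in f^{-1}(\sigma^*)$ that gives positive probability to every strategy outside $J$. For $(\xi,\omega)$ near zero with $\omega\geq0$, define a profile $\tilde\sigma(\xi,\omega)$ as follows. It has weights $\omega$ on $J$, and agrees with $\tilde\sigma^*$ on the duplicates outside $J$. Its weights on ordinary strategies are chosen so that its image under $f$ has $x_\nu=\nu\big(\xi,\|\xi\|_2^{1/2}\big)$ and $y=z=x+c(\theta)$. This profile depends continuously on $(\xi,\omega)$ and equals $\tilde\sigma^*$ at zero.

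Since $\Phi$ is proper and vanishes only at the origin, the compact sets $Y_\delta\equiv\Phi^{-1}([0,\delta]^J)$ shrink to the origin as $\delta\to0$. Fix $\delta$ so small that, for all $(\xi,\zeta)\in Y_\delta$, the profile $\tilde\sigma(\xi,\Phi(\xi,\zeta))$ is defined, lies in $f^{-1}(U)$, and gives probability at least $\delta$ to each strategy outside $J$.

Given a continuous $\tau:\tilde\Sigma\to\tilde\Sigma$, define on $Y_\delta$
\[
g(\xi,\zeta)\equiv\delta\tau_J\big(\tilde\sigma(\xi,\Phi(\xi,\zeta))\big),
\]
and extend $g$ to the whole space with values in $[0,\delta]^J$. On a large sphere, $\Phi-g$ is linearly homotopic to $\Phi$ through maps without zeros. Hence $\Phi-g$ has a zero, which necessarily lies in $Y_\delta$. The corresponding profile satisfies \eqref{eq:ties}, so all strategies outside $J$ are best replies. They have probability at least $\delta$, while the strategies in $J$ have exactly the probabilities required by $\delta\tau$. The profile is thus an equilibrium under $\delta\tau$. By Lemma~\ref{lm:reactive}(2), $f^{-1}(\sigma^*)$ is a BR-set.

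\textit{Suppose $\alpha^{(k+1)}=0$.} Let $U$ be the set of profiles of $G_\alpha$ that give probability at least $\rho/2$ to every ordinary strategy. Given $0<\delta<\rho/2$, scale $\omega^\circ$ so that $2|\omega^\circ|\leq\delta$. By Lemma~\ref{lm:remove}, there is $\Phi'$ without zeros such that $\|\Phi'-\Phi\|\leq\min_{s\in J}\omega^\circ_s$. For a profile $\tilde\sigma$, read $\xi$ from $f(\tilde\sigma)$ and $\omega$ from $\tilde\sigma$, and put $\zeta\equiv\omega-\omega^\circ-B\Lambda\omega\in\ker\Lambda$. Let $g(\tilde\sigma)$ be zero outside $J$, and on $J$ let
\[
g(\tilde\sigma)\equiv\omega^\circ+\Phi(\xi,\zeta)-\Phi'(\xi,\zeta).
\]
This vector lies between $0$ and $2\omega^\circ$, so $g$ is a reactive tremble of size at most $\delta$.

Suppose $\tilde\sigma\in f^{-1}(U)$ is an equilibrium under $g$. Every ordinary strategy has probability greater than $\delta$ in $f(\tilde\sigma)$ and so is a best reply. By \eqref{eq:ties}, $F(\xi)=\Lambda\omega$, which gives $\omega=\omega^\circ+\Phi(\xi,\zeta)$. The strategies in $J$ are inferior, so $\omega=g(\tilde\sigma)$. Hence $\Phi'(\xi,\zeta)=0$, which is impossible. By Lemma~\ref{lm:reactive}(1), $f^{-1}(\sigma^*)$ is not a BR-set.
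\end{proof}

Take $\alpha$ from Lemma~\ref{lm:alpha}. Then $\alpha^{(k+1)}\neq0$ for $k\leq j$, and $\alpha^{(k+1)}=0$ for $k=j+1$. Part (1) of Theorem~\ref{thm:gap} follows, with $\sd_0$ as the duplicated strategy.

\subsection{The two-player game}

Take $\alpha\in\pi_a(\Sph^b)$ from Lemma~\ref{lm:alpha} with $j=0$, and put $k\equiv b+2$. Let $\Delta$ be the unit simplex in $\R^k$, and let $V\subset\R^k$ be the subspace of vectors whose coordinates sum to zero. Represent $\alpha$ by a map from the unit sphere of $\R^{a+1}$ to $\partial\Delta-\one/k$, and extend it to a map $F:\R^{a+1}\to V$ that is positively homogeneous of degree one. Put $\bar\lambda(\xi)\equiv\one/k+F(\xi)$. Then $\bar\lambda(\xi)\geq0$ if and only if $\|\xi\|_2\leq1$.

Player~2 has $a+k+2$ pure strategies. Choose affine coordinates $(\xi,\lambda)\in\R^{a+1}\times\R^k$ on her simplex in which all points $(\xi,\bar\lambda(\xi))$ with $\|\xi\|_2\leq1$ are completely mixed. Player~1 has the strategies $\mathit{Out},\sd_1,\dots,\sd_k$, and $\theta_i$ is again the probability of $\sd_i$. For player~1, $\mathit{Out}$ pays $0$ and $\sd_i$ pays $-\lambda_i$. For player~2, $k-1$ strategies pay $\theta_i-\theta_k$ for $1\leq i<k$, and the others pay $0$. The closed set
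\[
X\equiv\big\{\big(\mathit{Out},(\xi,\bar\lambda(\xi))\big)\mid\|\xi\|_2\leq1\big\}
\]
consists of equilibria.

\textit{The set $X$ is a BR-set.} Let $\delta$ be small and let $\tau:\Sigma\to\Sigma$ be continuous. For $\|\xi\|_2\leq1$ and $r\in[0,\delta]$, let $\sigma(\xi,r)$ be the profile in which $\theta=r\one$ and player~2 plays $(\xi,\bar\lambda(\xi))$. Let $g(\xi,r)$ list the coordinates of $\delta\tau(\sigma(\xi,r))$ at the $\sd_i$. Extend $g$ to $\R^{a+1}\times\R$ with values in $[0,\delta]^k$, and define, coordinate by coordinate,
\[
\Psi_g(\xi,r)\equiv\min\{\bar\lambda(\xi),\ r\one-g(\xi,r)\}.
\]
At a zero of $\Psi_g$ we have $\bar\lambda(\xi)\geq0$, and $r=g_i(\xi,r)$ for any $i$ with $\bar\lambda_i(\xi)>0$. So all zeros satisfy $\|\xi\|_2\leq1$ and $r\in[0,\delta]$. For $\delta$ below a bound that does not depend on $\tau$, a zero yields an equilibrium $\sigma(\xi,r)$ under $\delta\tau$ within distance $k\delta$ of $X$. By Lemma~\ref{lm:reactive}(2), it suffices to find a zero.

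The bound on the zeros holds for every $g$ with values in $[0,\delta]^k$. On a large sphere, $\Psi_g$ is therefore homotopic without zeros to $\Psi_{g^\circ}$, where $g^\circ\equiv(\delta,0,\dots,0)$. Now $\Psi_{g^\circ}=\psi\circ(F\times\id)$, where
\[
\psi:V\times\R\to\R^k,\qquad\psi(v,r)\equiv\min\{\one/k+v,\ r\one-g^\circ\}.
\]
The only zero of $\psi$ has $\one/k+v=(1,0,\dots,0)$ and $r=\delta$. Near it, $\psi(v,r)=(r-\delta,\ 1/k+v_2,\dots,1/k+v_k)$ is an affine isomorphism. So $\psi$ is a homotopy equivalence from the complement of that zero to $\R^k\setminus\{0\}$. As $F\times\id$ is proper and $\alpha^{(1)}\neq0$, the restriction of $\Psi_g$ to a large sphere is not null-homotopic. Hence $\Psi_g$ has a zero.

\textit{One duplicate destroys $X$.} Add a duplicate $u$ of the uniform mixture of $\sd_1,\dots,\sd_k$. Let $\omega=(\omega_1,\dots,\omega_k,\omega_u)$ list the probabilities of the $\sd_i$ and of $u$, so that $\theta_i=\omega_i+\omega_u/k$. Let $U$ be a closed neighborhood of $X$ on which $\mathit{Out}$ has positive probability, player~2's strategy is completely mixed, $\|F(\xi)\|\leq2$, and $\|\lambda-\bar\lambda(\xi)\|<1/(2k)$.

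Fix a small $\e\in(0,1/2)$. The map
\[
\Phi(\xi,r,r')\equiv\big(r\one+\e F(\xi),\ r'\big)\in\R^k\times\R
\]
is $F\times\id_{\R^2}$ up to a linear isomorphism, so it has class zero. Take $\Phi'$ from Lemma~\ref{lm:remove}. With $r\equiv\omega_1-3\e$ and $r'\equiv\omega_u-3\e$, define on $f^{-1}(U)$
\[
g\equiv\big(3\e\one-\e F(\xi),\ 3\e\big)+\Phi(\xi,r,r')-\Phi'(\xi,r,r').
\]
Its values lie in $[0,6\e]^{k+1}$. Extend it with values in this cube to a reactive tremble on $\sd_1,\dots,\sd_k,u$, with no tremble on other strategies.

Suppose there is an equilibrium under $g$ in $f^{-1}(U)$. Player~2 is indifferent, so $\omega_1=\dots=\omega_k$, and hence $\omega-g=\Phi'(\xi,r,r')$. Since $\mathit{Out}$ is a best reply, the loss of $\sd_i$ is $\lambda_i$. There are two cases.

If $\|\xi\|_2\leq1/2$, then $\bar\lambda(\xi)\geq\one/(2k)$, so every $\lambda_i$ is positive. All the $\sd_i$ and $u$ are inferior. Thus $\omega=g$ and $\Phi'$ has a zero, which is impossible.

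If $\|\xi\|_2>1/2$, then $\omega_i-g_i=r+\e F_i(\xi)$ for all $i\leq k$. As $F(\xi)$ is a nonzero vector of $V$, there are $i,i'$ with $F_i(\xi)>0>F_{i'}(\xi)$. Then $\lambda_i>0$, so $\omega_i=g_i$. This gives $\omega_{i'}<g_{i'}$, which is also impossible.

Since $\e$ is arbitrarily small, Lemma~\ref{lm:reactive}(1) shows that $f^{-1}(X)$ is not a BR-set. This proves part (2). \qed

\section{Applications}\label{sec:app}

Theorem~\ref{thm:main} lets us read properties of Hillas-stable sets from whichever of the four conditions is most convenient. The first corollary gives short proofs, for the definition with duplicates, of two properties of the kind studied by \citet{H1990} and \citet{HJPV2001}.

\begin{corollary}\label{cor:conn}
Every Hillas-stable set is connected and consists of normal-form perfect equilibria.
\end{corollary}

\begin{proof}
For an essential germ $T$, the set $\{0\}\times T_0$ is the nested intersection of the compact connected sets $T_\delta$. Each of its points is a limit of points of $E$ with strictly positive trembles. So $T_0$ is a connected set of perfect equilibria. Both properties pass to Hausdorff limits.
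\end{proof}

Hillas's definition does not mention additional players. Nevertheless, it is insensitive to them.

\begin{corollary}[Small worlds]
Let $G$ be a small world in $\tilde G$. A closed set $X\subseteq\Sigma$ has Hillas's property in $G$ if and only if it is the projection of a set with Hillas's property in $\tilde G$. Every Hillas-stable set of $G$ is the projection of a Hillas-stable set of $\tilde G$.
\end{corollary}

\begin{proof}
Let $\tilde X$ have Hillas's property in $\tilde G$. Add any duplicates to $G$, and add the same ones to $\tilde G$. The product of a $\delta$-perturbation in the first game with the exact best replies of the players in $O$ is a $\delta$-perturbation in the second. Its fixed points project to fixed points of the former. So $f(\tilde X)$ has Hillas's property.

Conversely, let $X$ have Hillas's property. Every game obtained from $\tilde G$ by adding duplicates embeds $G$. By \ref{d}, $f^{-1}(X)$ has Hillas's property in $\tilde G$. It contains a Hillas-stable set $\tilde X$, whose projection lies in $X$ and has Hillas's property. If $X$ is minimal, then $f(\tilde X)=X$.
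\end{proof}

Finally, the quantifiers over correspondences and over games can be replaced by a finite computation. The problem of extending a map into a sphere is undecidable in general \citep{CKMVW2014a}, but the instances that arise here lie in the range where it can be solved. A similar reduction is used by \citet{FK2015} for robust solutions of systems of equations.

\begin{proposition}\label{prop:decide}
There is an algorithm that, given a finite game with rational payoffs and a nonempty closed semi-algebraic set $X\subseteq\Sigma$ described with rational coefficients, decides whether $X$ has Hillas's property.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:decide}.
\end{proof}

In particular, one can determine which components of equilibria contain a Hillas-stable set.

\appendix

\section{Proofs of Properties E.1--E.4 and Proposition~\ref{prop:freud}}\label{app:essential}

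Suppose $g:T\to Q$ agrees with $p$ nowhere. By compactness, this remains true after moving $g$ slightly toward an interior point of $Q$, so assume that $g$ takes values in $\Int Q$. Send $t$ to the point at which the ray from $g(t)$ through $p(t)$ meets $\partial Q$. This map is continuous and equals $p$ on $\partial T$. Conversely, if $h:T\to\partial Q$ equals $p$ on $\partial T$, compose it with a fixed-point-free self-map of the sphere $\partial Q$. The result agrees with $p$ nowhere. This proves \ref{E1}.

For \ref{E2}, apply \ref{E1} to constant maps, to restrictions of maps defined on the larger space, and to extensions $T\to Q'$ of maps $p^{-1}(Q')\to Q'$. For \ref{E3}, let $s$ be a right inverse and let $g:T\times C\to Q\times C$ be continuous. A fixed point of $(q,z)\mapsto g(s(q),z)$ gives a coincidence of $g$ with $p\times\id$. Property \ref{E4} follows from \ref{E1} when $h$ is a continuous map. In general, the graph of $h$ has graphs of continuous maps $T\times C\to C$ in each of its neighborhoods \citep{C1969}, and we pass to a limit.

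\begin{proof}[Proof of Proposition~\ref{prop:freud}]
Since $p$ is essential, $T\setminus\partial T$ is nonempty, so $d\geq2$. The pair $(T,\partial T)$ can be triangulated \citep[Theorem 9.2.1]{BCR1998}. Let $I=[-1,1]$. It suffices to show that $p\times\id_I$ is essential. Indeed, that map again satisfies the hypothesis on dimensions, because $2d-2\leq2(d+1)-3$. Induction then covers all cubes $C$, and by \ref{E1} only the homeomorphism type of $C$ matters.

Suppose that $h:T\times I\to\partial(Q\times I)$ is continuous and agrees with $p\times\id$ on $(\partial T\times I)\cup(T\times\partial I)$. Collapsing $Q\times\{-1\}$ and $Q\times\{1\}$ to two poles maps $\partial(Q\times I)$ onto the suspension $\Sph^d$ of $\partial Q\cong\Sph^{d-1}$. Let $\Omega$ be the space of paths in $\Sph^d$ from the first pole to the second. Identify $\partial Q$ with the subspace of $\Omega$ formed by the meridians. Then $t\mapsto h(t,\cdot)$ induces a continuous map $\hat h:T\to\Omega$ that equals $p$ on $\partial T$.

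The space $\Omega$ is homotopy equivalent to the loop space of $\Sph^d$, and the inclusion $\partial Q\subset\Omega$ induces the suspension homomorphisms $\pi_i(\Sph^{d-1})\to\pi_{i+1}(\Sph^d)$. By Freudenthal's theorem, these are bijective for $i<2d-3$ and surjective for $i=2d-3$ \citep[Corollary 4.24]{Hat2002}. Hence the pair $(\Omega,\partial Q)$ is $(2d-3)$-connected. All simplices of $T$ outside $\partial T$ have dimension at most $2d-3$. By the compression lemma \citep[Lemma 4.6]{Hat2002}, $\hat h$ is homotopic relative to $\partial T$ to a map into $\partial Q$. This contradicts the essentiality of $p$.
\end{proof}

\section{Proof of Proposition~\ref{prop:decide}}\label{app:decide}

We use the following result of \citet{CKMVW2014b}. There is an algorithm that takes finite simplicial complexes $A\subseteq W$ and $Y$ and a simplicial map $A\to Y$, where $Y$ is $(k-1)$-connected, $k\geq2$ and $\dim W\leq2k-1$, and decides whether the map extends continuously to $W$.

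By the equivalence of \ref{a} and \ref{d}, adding players who have a single strategy does not affect Hillas's property. So assume that there are at least three players, and take $P=[0,1]^S$. Then $d\geq3$ and $\dim\Sigma\leq d-3$. Let $U_\e$ be the closed $\e$-neighborhood of $X$, and put $W_{\e,\delta}\equiv E_\delta(U_\e)$ for $\e>0$ and $0<\delta<1/d$. By Lemmas~\ref{lm:record} and~\ref{lm:germ}, Property~\ref{E2} and Theorem~\ref{thm:main}, $X$ has Hillas's property if and only if
\begin{equation}\label{eq:sentence}
\text{for every $\e>0$ there is $\delta\in(0,1/d)$ such that $W_{\e,\delta}$ is essential.}
\end{equation}

By Hardt's theorem, the set of parameters $(\e,\delta)$ has a finite semi-algebraic partition such that the family $W_{\e,\delta}$ is trivial over each piece, compatibly with the subsets that lie over the $2d$ facets of $P_\delta$. Two maps into $\partial P$ that send the same points into each facet are linearly homotopic within $\partial P$. Apply this to the maps $p/\delta$ on $\partial W_{\e,\delta}$. By the homotopy extension property, essentiality is constant on each piece.

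The partition and its trivializations exist over the real algebraic numbers. They can be found by enumerating semi-algebraic descriptions and checking each with Tarski's decision procedure. The same applies to the triangulations below. If we can decide essentiality at one algebraic point of each piece, then \eqref{eq:sentence} becomes a first-order sentence about the reals, which Tarski's procedure decides.

Fix such a point. Triangulate $W\equiv W_{\e,\delta}$ compatibly with the subsets over the facets. To each simplex of $\partial W$ assign the smallest face of $P_\delta$ that contains its image, which is a proper face. This assignment preserves inclusions, so it defines a simplicial map between the barycentric subdivisions of $\partial W$ and $\partial P_\delta$. That map and $p$ send each original simplex into the same face, so they are homotopic. Thus $W$ is essential if and only if the simplicial map does not extend to $W$. The sphere $\partial P_\delta$ is $(d-2)$-connected, and $\dim W\leq d+\dim\Sigma\leq2d-3$. The algorithm above applies with $k=d-1$. \qed

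\begin{thebibliography}{99}
\small

\bibitem[Adams(1960)]{A1960}
J.~F. Adams. On the non-existence of elements of Hopf invariant one. \textit{Annals of Mathematics}, 72:20--104, 1960.

\bibitem[Bochnak et~al.(1998)]{BCR1998}
J.~Bochnak, M.~Coste, and M.-F. Roy. \textit{Real Algebraic Geometry}. Springer, 1998.

\bibitem[\v{C}adek et~al.(2014a)]{CKMVW2014a}
M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'{\i}nek, and U.~Wagner. Extendability of continuous maps is undecidable. \textit{Discrete \& Computational Geometry}, 51:24--66, 2014a.

\bibitem[\v{C}adek et~al.(2014b)]{CKMVW2014b}
M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'{\i}nek, and U.~Wagner. Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension. \textit{SIAM Journal on Computing}, 43:1728--1780, 2014b.

\bibitem[Cellina(1969)]{C1969}
A.~Cellina. Approximation of set valued functions and fixed point theorems. \textit{Annali di Matematica Pura ed Applicata}, 82:17--24, 1969.

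\bibitem[Datta(2003)]{D2003}
R.~S. Datta. Universality of Nash equilibria. \textit{Mathematics of Operations Research}, 28:424--432, 2003.

\bibitem[Franek and Kr\v{c}\'al(2015)]{FK2015}
P.~Franek and M.~Kr\v{c}\'al. Robust satisfiability of systems of equations. \textit{Journal of the ACM}, 62(4), Article 26, 2015.

\bibitem[Govindan and Wilson(2005)]{GW2005}
S.~Govindan and R.~Wilson. Essential equilibria. \textit{Proceedings of the National Academy of Sciences}, 102:15706--15711, 2005.

\bibitem[Govindan and Wilson(2007)]{GW2007}
S.~Govindan and R.~Wilson. Stable outcomes of generic games in extensive form. Working paper, Stanford Graduate School of Business, 2007.

\bibitem[Govindan and Wilson(2008)]{GW2008}
S.~Govindan and R.~Wilson. Metastable equilibria. \textit{Mathematics of Operations Research}, 33:787--820, 2008.

\bibitem[Govindan and Wilson(2012)]{GW2012}
S.~Govindan and R.~Wilson. Axiomatic equilibrium selection for generic two-player games. \textit{Econometrica}, 80:1639--1699, 2012.

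\bibitem[Govindan and Wilson(2025)]{GW2025}
S.~Govindan and R.~Wilson. Axiomatic equilibrium selection in generic extensive-form games. arXiv:2504.16908, 2025.

\bibitem[Hatcher(2002)]{Hat2002}
A.~Hatcher. \textit{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem[Hillas(1990)]{H1990}
J.~Hillas. On the definition of the strategic stability of equilibria. \textit{Econometrica}, 58:1365--1390, 1990.

\bibitem[Hillas et~al.(2001)]{HJPV2001}
J.~Hillas, M.~Jansen, J.~Potters, and D.~Vermeulen. On the relation among some definitions of strategic stability. \textit{Mathematics of Operations Research}, 26:611--635, 2001.

\bibitem[James(1957)]{J1957}
I.~M. James. Whitehead products and vector-fields on spheres. \textit{Proceedings of the Cambridge Philosophical Society}, 53:817--820, 1957.

\bibitem[Kohlberg and Mertens(1986)]{KM1986}
E.~Kohlberg and J.-F. Mertens. On the strategic stability of equilibria. \textit{Econometrica}, 54:1003--1037, 1986.

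\bibitem[Mertens(1989)]{M1989}
J.-F. Mertens. Stable equilibria---a reformulation. Part I. Definition and basic properties. \textit{Mathematics of Operations Research}, 14:575--625, 1989.

\bibitem[Mertens(1991)]{M1991}
J.-F. Mertens. Stable equilibria---a reformulation. Part II. Discussion of the definition, and further results. \textit{Mathematics of Operations Research}, 16:694--753, 1991.

\bibitem[Mertens(1992)]{M1992}
J.-F. Mertens. The small worlds axiom for stable equilibria. \textit{Games and Economic Behavior}, 4:553--564, 1992.

\bibitem[Pahl(2026)]{P2026}
L.~Pahl. Index and robustness of mixed equilibria: an algebraic approach. arXiv:2603.04298, 2026.

\bibitem[Vermeulen and Jansen(2001)]{VJ2001}
A.~J. Vermeulen and M.~J.~M. Jansen. An ordinal selection of stable sets in the sense of Hillas. \textit{Journal of Mathematical Economics}, 36:161--167, 2001.

\end{thebibliography}

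\end{document}
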